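\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\te}{\theta}
\newcommand{\de}{\delta}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\newcommand{\BB}{\mathcal B}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem*{mta}{Theorem A}
\newtheorem*{mtb}{Theorem B}
\newtheorem*{mtc}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Controllability and the converse of the second law for a viscous heat-conducting gas}
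\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which states of a viscous heat-conducting ideal gas in an insulated container can be reached by mechanical means. The gas obeys the compressible Navier--Stokes--Fourier system, and the only control is a body force in the momentum equation. We prove that conservation of mass and growth of the total entropy are the only obstructions. Any smooth state can be steered exactly, in arbitrarily short time, to any rest state with the same mass and larger entropy, and approximately to any state with the same mass and no smaller entropy. The proof uses thin, strongly compressed layers of gas as reversible heat pumps.

It follows that the two non-equilibrium entropies of Lieb and Yngvason coincide for this system, so the equilibrium entropy has a unique monotone extension. Finally, we show that, when the bulk viscosity is positive, the two entropies differ under any upper bound on the density.
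\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The \emph{Navier--Stokes--Fourier} (NSF) \emph{system} is the standard model of a viscous heat-conducting gas (see the book by Feireisl~\cite{F04}). We consider it for an ideal gas in a bounded connected domain $\Omega\subset\R^d$, $d\ge1$, with smooth boundary and outward normal $\nu$:
\begin{gather}
\p_t\rho+\diver(\rho u)=0,\label{0.1}\\
\rho D_tu+\nabla(R\rho\te)=\diver\mathbb S(\nabla u)+\rho f,\label{0.2}\\
\rho D_t\te+R\rho\te\diver u=\kappa\Delta\te+\Phi(\nabla u),\label{0.3}\\
u=0,\quad \p_\nu\te=0\quad\text{on }\p\Omega.\label{0.4}
\end{gather}
Here $\rho$ is the density, $u$ the velocity, $\te$ the temperature, $f$ an external force, and $D_t=\p_t+u\cdot\nabla$. The specific heat is normalized to one, and $R,\kappa>0$ are constants. The viscous stress and the dissipation function are
\[
\mathbb S(G)=\mu(G+G^{T})+\lambda(\tr G)I,\qquad \Phi(G)=\mathbb S(G):G,
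\]
where $\mu>0$, $\lambda+2\mu>0$, and the bulk viscosity $\lambda+2\mu/d$ is non-negative. Thus $\Phi$ is a quadratic form, and
\begin{equation}\label{0.5}
\Phi(G)\ge(\lambda+2\mu/d)(\tr G)^2\ge0 .
\end{equation}
The walls are fixed and insulated, and there is no heat source.

A \emph{state} is a triple $X=(\rho,u,\te)$ of smooth functions on $\Ob$ satisfying $\rho,\te>0$ and~\eqref{0.4}. It is a \emph{rest state} if $u\equiv0$ and
\begin{equation}\label{0.6}
\p_\nu(\rho^{-1}\Delta\te)=0\quad\text{on }\p\Omega.
\end{equation}
This compatibility condition is the time derivative of $\p_\nu\te=0$, and it holds whenever a smooth solution passes through $u\equiv0$. The density and the temperature of a rest state need not be constant. A \emph{process} is a classical solution of \eqref{0.1}--\eqref{0.4} with a continuous force: the functions $\rho,\te$ are positive, and $\rho,u,\te$, their first derivatives, $\nabla^2u$, and $\nabla^2\te$ are continuous on $[0,T]\times\Ob$. A process is determined by its force and its initial state (see Serrin~\cite{S59}).

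The mass $M=\int_\Omega\rho\dd x$ is constant along any process, and the total entropy
\[
S(X)=\int_\Omega\rho\, s\dd x,\qquad s=\log\te-R\log\rho,
\]
satisfies the second law of thermodynamics:
\begin{equation}\label{0.7}
\frac{\mathrm d}{\mathrm dt}S(X(t))=\int_\Omega\Bigl(\kappa|\nabla\log\te|^2+\frac{\Phi(\nabla u)}{\te}\Bigr)\dd x\ge0 .
\end{equation}
This paper is about the converse: can every change of state allowed by these two laws be carried out? There is a good reason for doubt. If the initial temperature is not constant, a slow process produces entropy by conduction, and a fast one produces it by viscosity. One might therefore expect a positive minimal cost, as in the finite-time bounds of Salamon and Berry~\cite{SB83}. Our first result shows that there is none.

\begin{mta}
Let $T>0$, and let $X_i=(\rho_i,u_i,\te_i)$, $i=0,1$, be two states with the same mass.
\begin{itemize}
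\item[\rm(a)] If $X_1$ is a rest state and $S(X_1)>S(X_0)$, then there is a process on $[0,T]$ such that $X(0)=X_0$ and $X(T)=X_1$.
\item[\rm(b)] If $S(X_1)\ge S(X_0)$, then, for any $\e>0$, there is a process on $[0,T]$ such that $X(0)=X_0$ and
\[
\rho(T)=\rho_1,\qquad u(T)=u_1,\qquad \|\te(T)-\te_1\|_\infty<\e .
\]
\end{itemize}
\end{mta}

No smallness is assumed. The entropy condition in (b) is necessary, and so is the one in (a) unless $X_0=X_1$. The force acts in the whole domain and may be very large. The velocity is thus at our disposal, and the problem is to steer the two equations that contain no control.

Controllability of compressible fluids has mostly been studied for barotropic models, in which there is no entropy constraint. Nersisyan~\cite{N11} controlled the compressible Euler system by a finite-dimensional force, and Ervedoza, Glass, Guerrero, and Puel~\cite{EGGP12,EGG16} proved local exact controllability of the viscous system. For models with a temperature, Maity~\cite{M15} studied the linearized NSF system, while Molina~\cite{M19} and Tao~\cite{T26} obtained local exact boundary controllability near constant states, the latter in the presence of a magnetic field. Glass~\cite{G14} considered boundary control of the one-dimensional non-isentropic Euler system for data of small variation. These works address the difficulties caused by localized or degenerate controls, which are absent here. We are not aware of an earlier global description of the reachable set of the NSF system driven by a force alone.

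The proof of Theorem~A passes through an extended system with an additional control, which is then realized as a limit of large or rapidly oscillating genuine controls. This scheme comes from geometric control theory; see Jurdjevic and Kupka~\cite{JK85} and Agrachev and Sarychev~\cite{AS05,AS06}. Boulvard, Gao, and Nersesyan~\cite{BGN} used it to produce a control in an equation on which the force does not act. Our additional control is a \emph{reversible} heat source. Suppose that the volume of the gas particles is multiplied by a finely oscillating factor $j$ with mean value $\lag j\rag=1$. Conduction keeps the temperature uniform on the fine scale, so the compressed layers release heat. The entropy released per unit mass is $-R\lag\log j\rag$, whereas the viscous dissipation is proportional to $\lag(\p_tj)^2/j\rag$. If $j$ is exponentially small on a set of small measure, the first quantity can be prescribed while the second is negligible. We use this to heat the gas until the term $\Phi/\te$ in~\eqref{0.7} no longer matters. We then redistribute its mass and entropy, and cool it by releasing the layers. Oscillations of the density in viscous gases were analysed by Serre~\cite{S91}.

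Our second result concerns the foundations of thermodynamics. In the approach of Carath\'eodory~\cite{C09} and of Lieb and Yngvason~\cite{LY99}, entropy is the function that characterizes the relation $\prec$ of adiabatic accessibility between equilibrium states. In~\cite{LY13}, Lieb and Yngvason asked how it can be extended from the set $\Gamma$ of equilibria to a set $\widehat\Gamma$ of non-equilibrium states. They showed that all monotone extensions lie between
\begin{align*}
S_-(X)&=\sup\{S(Z):Z\in\Gamma,\ Z\prec X\},\\
S_+(X)&=\inf\{S(Z):Z\in\Gamma,\ X\prec Z\},
\end{align*}
and that, under their axioms, an entropy characterizing $\prec$ on $\widehat\Gamma$ exists if and only if $S_-=S_+$. They regard this as implausible in general. For matter in local equilibrium, with arbitrary auxiliary devices allowed, they argue on physical grounds that it holds to a good approximation. When the only operations are rubbing and heat conduction, it fails already for two bodies (see Sections~3.3 and~3.4 in~\cite{LY13}). Related uniqueness questions are treated in an abstract setting by Coleman and Owen~\cite{CO74} and by Feinberg and Lavine~\cite{FL26}. To our knowledge, the question had not been decided for the NSF system.

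Let us fix the mass. Let $\widehat\Gamma$ be the set of rest states, and let $\Gamma\subset\widehat\Gamma$ consist of those with constant $\rho$ and $\te$. We write $X\prec Y$ if $X=Y$ or some process leads from $X$ to $Y$. No partitions, reservoirs, or auxiliary engines are allowed.

\begin{mtb}
For distinct $X,Y\in\widehat\Gamma$, we have $X\prec Y$ if and only if $S(X)<S(Y)$. Moreover, $S_-=S_+=S$ on $\widehat\Gamma$, and $S$ is the only function on $\widehat\Gamma$ that is non-decreasing with respect to $\prec$ and agrees with the entropy on $\Gamma$.
\end{mtb}

The work done by the force equals the change of the energy $E(X)=\int_\Omega\rho(\frac12|u|^2+\te)\dd x$. Hence, if $Z$ is the equilibrium with $S(Z)=S(X)$, Theorem~A shows that the reversible amount of work $E(X)-E(Z)$ can be extracted from $X$, up to an arbitrarily small loss, in any prescribed time.

Our construction uses the ideal gas law at extremely high densities, so these are theorems about the equations and not recipes for a real gas. The last result shows that high densities cannot be avoided.

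\begin{mtc}
Assume that $\lambda+2\mu/d>0$, and let $X_0$ be a state with non-constant temperature. There is $c>0$ such that any process, of any duration $T$, that starts at $X_0$ and ends with a constant temperature satisfies
\[
\bigl(S(X(T))-S(X_0)\bigr)\max_{[0,T]\times\Ob}\rho\ge c .
\]
\end{mtc}

In particular, if only processes with density below a given bound are admitted, then $S_+(X)>S(X)\ge S_-(X)$ whenever the temperature of $X$ is not constant.

\smallskip
The text is arranged in the following way. Section~\ref{S1} collects some linear estimates, introduces the extended system, and states that it can be approximated by the original one. The extended system is controlled in Section~\ref{S2}, and Theorem~A is proved in Section~\ref{S3}. Section~\ref{S4} contains the proofs of Theorems~B and~C. The approximation result is established in Section~\ref{S5}.

\subsubsection*{Notation}

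$\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the norms of $L^2(\Omega)$ and $L^\infty(\Omega)$.

\smallskip\noindent
$C^r=C^r(\Ob)$ is the usual space of differentiable functions if $r$ is an integer, and the H\"older space otherwise.

\smallskip\noindent
$C^{1,2}$ is the space of functions $w(t,x)$ such that $w$, $\p_tw$, $\nabla w$, and $\nabla^2w$ are continuous on the closed cylinder under consideration.

\smallskip\noindent
$\CC([t_0,t_1])\subset C^{1,2}$ is the parabolic H\"older space on $[t_0,t_1]\times\Ob$ of order $5/2$ in $x$ and $5/4$ in $t$. Its norm is chosen to dominate $\sup_t\|w(t)\|_{C^{5/2}}$.

\smallskip\noindent
$\lag h\rag$ is the mean value in $y$ of a $1$-periodic function $h(y)$, and $e_1,\dots,e_d$ is the standard basis of $\R^d$. The letter $C$ stands for unimportant positive constants.

\section{Preliminaries on the NSF system}\label{S1}

\subsection{The velocity as a control}

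A velocity field $u$ is \emph{admissible} if $u\in C^{1,2}$ and $u=0$ on $\p\Omega$. We denote by $\Psi_t:\Ob\to\Ob$ its flow and set $F=D\Psi_t$ and $J=\det F$. For a positive $\rho_0\in C^1$, the solution of~\eqref{0.1} is given by $\rho(t,\Psi_t(a))J(t,a)=\rho_0(a)$. Equation~\eqref{0.3} is then a linear parabolic equation:
\begin{equation}\label{1.1}
\LL\te=\Phi(\nabla u),\qquad \LL w=\rho D_tw+R\rho w\diver u-\kappa\Delta w .
\end{equation}
For any positive $\te_0\in C^{5/2}$ with $\p_\nu\te_0=0$, the Neumann problem for~\eqref{1.1} has a unique solution $\te\in\CC([0,T])$ issued from $\te_0$ (Theorem~IV.5.3 in~\cite{LSU}). It is positive by the maximum principle, and it is smooth for $t>0$ if $u$ and $\rho_0$ are smooth. Defining $f$ by~\eqref{0.2}, we obtain a process. It is therefore enough to construct admissible velocities. They can be concatenated if they vanish near the junction times.

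We use two standard estimates for functions $w\in C^{1,2}$ with $\p_\nu w=0$. The first is
\begin{equation}\label{1.2}
\|w(t)\|_k\le C\Bigl(\|w(0)\|_k+\int_0^t\|\LL w\|_\infty\dd t'\Bigr),\qquad k=2,\infty,
\end{equation}
where $C$ depends only on upper bounds for $T$, $\rho$, $1/\rho$, and $|\diver u|$. For $k=2$, it is obtained by differentiating $\int\rho w^2\dd x$, and for $k=\infty$, from the maximum principle. The second is the smoothing estimate
\begin{equation}\label{1.3}
\|w\|_{\CC([t_0,T])}\le C\|w(0)\|_2\qquad\text{if }\LL w=0,\quad 0<t_0<T.
\end{equation}
Here $C$ depends on $t_0$, $T$, and the H\"older norms (of order $1/2$ in $x$ and $1/4$ in $t$) of $\rho$, $1/\rho$, $u$, and $\nabla u$. It follows from~\eqref{1.2} and the parabolic $L^p$ and Schauder estimates (Chapter~IV in~\cite{LSU}) applied to cut-offs of $w$ in time. These facts about~\eqref{1.1} do not need the continuity of $\p_tu$. It suffices that the above H\"older norms be finite and that $\rho$ be a $C^1$ solution of~\eqref{0.1}.

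Applying~\eqref{1.2} to $\te-\te_*$ and to $\te_n-\te$, we get the following properties.
\begin{itemize}
\item[\bf(P1)] If $\te_*\in C^2$ and $\p_\nu\te_*=0$, then
\[
\|\te(t)-\te_*\|_k\le C\bigl(\|\te(0)-\te_*\|_k+t\bigr),\qquad k=2,\infty,
\]
where $C$ depends only on upper bounds for $T$, $\rho$, $1/\rho$, $|u|$, $|\nabla u|$, and $\|\te_*\|_{C^2}$.
\item[\bf(P2)] If $(\rho_n,u_n,\nabla u_n)\to(\rho,u,\nabla u)$ uniformly and $\te_n(0)\to\te(0)$ in $L^2$, then $\te_n\to\te$ in $C([0,T],L^2)$. The same is true for solutions of $\LL w=0$.
\end{itemize}

\subsection{Two elementary motions}

Fix a smooth function $\zeta:[0,1]\to\R$ that has zero integral, vanishes near $1$, and satisfies $\zeta(0)=1$. If $u_*$ is a smooth field vanishing on $\p\Omega$, the velocity
\begin{equation}\label{1.4}
u(t)=\zeta(t/\de)u_*,\qquad 0\le t\le\de,
\end{equation}
joins $u_*$ to $0$, and its time reversal joins $0$ to $u_*$. In both cases $\Psi_\de$ is the identity, so the density returns to its initial value. By (P1), the temperature changes by $O(\de)$ in the uniform norm.

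Next, there is a linear operator $\BB$, defined on functions with zero mean, such that $\diver\BB h=h$ in $\Omega$, $\BB h=0$ on $\p\Omega$, and $\BB$ is bounded from $C^r$ to $C^{r+1}$ for every non-integer $r>0$ (Theorem~2 in~\cite{DM90} and Chapter~9 in~\cite{CDK}). Let $\rho',\rho''\in C^2$ be positive functions with the same integral, and let $\eta(t)$ be a smooth non-decreasing function equal to $0$ near the beginning of a time interval and to $1$ near its end. As in Moser's construction~\cite{M65}, the formulas
\begin{equation}\label{1.5}
\rho=\rho'+\eta\,(\rho''-\rho'),\qquad u=\dot\eta\,\rho^{-1}\BB(\rho'-\rho'')
\end{equation}
define an admissible velocity that transports $\rho'$ to $\rho''$.

\subsection{The extended system}

Together with~\eqref{1.1}, we consider the equation
\begin{equation}\label{1.6}
\LL\te=\Phi(\nabla u)+R\rho\te D_tq,\qquad \p_\nu\te=0,
\end{equation}
in which $q\ge0$ is an additional control. We call \eqref{0.1},~\eqref{1.6} the \emph{extended system}. For the exact controllability, our constructions will have to depend continuously on the target. This is the reason for the second part of the next definition.

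\begin{definition}
An \emph{extended control} is a pair $(u,q)$ with $q=\sigma^4$, where $u$ and $\sigma$ are smooth on $[0,T]\times\Ob$ and vanish for $t$ near $0$ and $T$, and $u=0$ on $\p\Omega$.

A \emph{family} of smooth objects is a continuous map from a compact metric space $P$ to the relevant space of smooth functions with the $C^\infty$ topology. When the members of a family are said to vanish near a set, the neighbourhood is independent of $p\in P$.
\end{definition}

We usually omit $p$ from the notation. The following proposition is proved in Section~\ref{S5}.

\begin{proposition}\label{P1}
Let $(\rho_0,0,\te_0)$ be a state, let $(u,q)$ be a family of extended controls, and let $(\rho,\te)$ be the solutions of the extended system issued from $(\rho_0,\te_0)$. For any $\e>0$, there is a family of smooth admissible velocities $v$, vanishing for $t$ near $0$ and $T$, such that the corresponding solutions $(\rho^v,\te^v)$ of \eqref{0.1},~\eqref{1.1} issued from $(\rho_0,\te_0)$ satisfy
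\[
\rho^v(T)=\rho(T),\qquad\|\te^v(T)-\te(T)\|_2<\e\qquad\text{for all }p\in P.
\]
\end{proposition}

\section{Controllability of the extended system}\label{S2}

\subsection{Lagrangian formulation and the result}

\begin{theorem}\label{T2}
Let $(\rho_0,0,\te_0)$ be a state, and let $(\rho_1,0,\te_1)$ be a family of states with the same mass and strictly larger entropy. For any $T,\e>0$, there is a family of extended controls such that the solutions of the extended system issued from $(\rho_0,\te_0)$ satisfy $\rho(T)=\rho_1$ and $\|\te(T)-\te_1\|_\infty<\e$ for all $p\in P$.
\end{theorem}

We work in Lagrangian coordinates and write $\hat w(t,a)=w(t,\Psi_t(a))$. Let
\[
A=JF^{-1}F^{-T},\qquad \NN(\Theta)=\diver(A\nabla\Theta)+A\nabla\Theta\cdot\nabla\Theta .
\]
The matrix $A$ is symmetric and positive definite. For a smooth positive function $\vartheta$, we define its relative defect in~\eqref{1.6} by
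\[
\mathcal E=(\rho\vartheta)^{-1}\bigl(\LL\vartheta-\Phi(\nabla u)-R\rho\vartheta D_tq\bigr).
\]
Since $\hat\rho J=\rho_0$, $\widehat{\diver u}=\p_t\log J$, and $J\widehat{\Delta\vartheta}=\diver(A\nabla\hat\vartheta)$, we have
\begin{equation}\label{2.1}
\hat{\mathcal E}=\p_t\bigl(\log\hat\vartheta+R\log J-R\hat q\bigr)-\frac{\kappa}{\rho_0}\NN(\log\hat\vartheta)-\frac{J\,\widehat{\Phi(\nabla u)}}{\rho_0\hat\vartheta}.
\end{equation}
Multiplying $\vartheta$ by a large constant makes the last term small and does not change the other two. We first study the conduction term.

\subsection{Redistribution of entropy by conduction}

The next lemma says that, in a suitably deformed gas, conduction can produce any change of entropy with positive integral in any time. The deformation serves to accelerate diffusion, as stirring does in an incompressible fluid (cf.~\cite{CKRZ}).

\begin{lemma}\label{L2}
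Let $T>0$, and let $g\in C^\infty(\Ob)$ be a family of functions with $\int_\Omega g\dd a>0$. There is a family of smooth velocities with compact support in $(0,T)\times\Omega$ and with $\Psi_T=\mathrm{id}$, and a family of smooth functions $\Theta(t,a)$ vanishing for $t$ near $0$ and $T$, such that $\p_\nu\Theta=0$ and
\begin{equation}\label{2.2}
\kappa\int_0^T\NN(\Theta)\dd t=g .
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1. Reduction.} Choose a smooth function $g_*$ with zero mean such that $\max g_*$ and $-\min g_*$ exceed $\sup_p\|g\|_\infty$. Each of the functions $g/2\pm g_*$ has a positive integral and a negative minimum, and we can treat them one after the other on the two halves of $[0,T]$. We may thus assume that $\min g<0$ for all $p$.

Fix disjoint closed intervals $I_0,\dots,I_d\subset(T/3,2T/3)$ of the same length $\tau>0$. We claim that there is a compact set $K\subset\Omega$ and a number $L>1$ such that
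\begin{equation}\label{2.3}
\kappa\tau\int_\Omega(1+L\mathbf 1_K)|\nabla\psi|^2\dd a+\int_\Omega g\psi^2\dd a\ge0
\end{equation}
for all $\psi\in H^1(\Omega)$ and $p\in P$. If not, take compact sets $K_n$ exhausting $\Omega$, $L=n$, and $p_n,\psi_n$ violating~\eqref{2.3}, with $\|\psi_n\|_2=1$. The sequence $\psi_n$ is bounded in $H^1$, and $\nabla\psi_n\to0$ in $L^2_{\rm loc}(\Omega)$. Along a subsequence, $p_n$ converges and $\psi_n$ converges in $L^2$ to a non-zero constant. The second integral in~\eqref{2.3} then has a positive limit, which is a contradiction.

\smallskip
{\it Step 2. A flow with large mean conductivity.} Define $h\in(0,1)$ by $(1-h^2)^{-1/2}=L$. Take smooth functions $h_1,\dots,h_d:\R\to[0,h]$ with disjoint supports in $(T/3,2T/3)\setminus I_0$ such that $h_i=h$ on $I_i$. Take also $\phi\in C_0^\infty(\Omega)$ with $0\le\phi\le1$ and $\phi=1$ near $K$, and a number $n>\|\nabla\phi\|_\infty/(1-h)$. Set
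\[
\Psi^*_t(a)=a+\frac{\phi(a)}{n}\sum_{i=1}^dh_i(t)\sin(na_i-2\pi t/\tau)\,e_i .
\]
At any time, at most one coordinate is modified, and its derivative in its own direction is positive. Hence $\Psi_t^*$ is a diffeomorphism of $\Ob$ equal to the identity near $\p\Omega$. Let $A^*$ be the associated matrix. It equals $I$ for $t\in I_0$ and for $t\notin(T/3,2T/3)$. For $t\in I_i$, $i\ge1$, and $a\in K$, it is diagonal, and
\[
\int_{I_i}A^*_{ii}\dd t=\int_{I_i}\frac{\mathrm dt}{1+h\cos(na_i-2\pi t/\tau)}=\tau L .
\]

Next, choose $\xi\in C_0^\infty((0,T))$ such that $\xi\ge0$, $\xi=1$ on $[T/3,2T/3]$, and $\int\xi\dd t=\int\xi^2\dd t$. To obtain it, start from a cut-off function with values in $[0,1]$, for which $\int(\xi-\xi^2)\dd t>0$, and add a suitable multiple of a non-negative bump with disjoint support. Since $A^*=I$ wherever $\xi\ne\xi^2$, we have
\begin{equation}\label{2.4}
\bar A:=\int_0^T\xi A^*\dd t=\int_0^T\xi^2A^*\dd t\ge\tau(1+L\mathbf 1_K)I .
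\end{equation}
Near $\p\Omega$, the matrix $\bar A$ is a constant multiple of $I$. It does not depend on $p$.

\smallskip
{\it Step 3. A ground state.} For $c>0$, let
\[
\omega(c,p)=\min_{\psi\in H^1,\ \|\psi\|_2=1}\int_\Omega\bigl(c\kappa\,\bar A\nabla\psi\cdot\nabla\psi+g\psi^2\bigr)\dd a .
\]
This function is concave in $c$, and it is continuous in $p$ uniformly in $c$, so it is continuous. It is strictly increasing in $c$, because $g$ is not constant and so the minimizer is not constant. By \eqref{2.3} and~\eqref{2.4}, $\omega(1,p)\ge0$. A test function supported in $\{g<0\}$ shows that $\omega(c,p)<0$ for small $c$. Thus $\omega(\cdot,p)$ has a unique zero $c\in(0,1]$, and this zero depends continuously on $p$.

The first eigenvalue is simple, and its normalized non-negative eigenfunction $\varphi$ is smooth and strictly positive on $\Ob$. It satisfies
\[
c\kappa\diver(\bar A\nabla\varphi)=g\varphi,\qquad\p_\nu\varphi=0 .
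\]
By elliptic regularity, $\varphi$ is bounded in every $C^r$ uniformly in $p$. Together with its uniqueness, this shows that it depends continuously on $p$ in $C^\infty$. We extend $\xi$ by zero and set
\[
\Psi_t=\Psi^*_{t/c},\qquad\Theta(t,a)=\xi(t/c)\log\varphi(a).
\]
Using both expressions for $\bar A$ in~\eqref{2.4}, we get
\begin{align*}
\kappa\int_0^T\NN(\Theta)\dd t&=c\kappa\bigl(\diver(\bar A\nabla\log\varphi)+\bar A\nabla\log\varphi\cdot\nabla\log\varphi\bigr)\\
&=c\kappa\,\varphi^{-1}\diver(\bar A\nabla\varphi)=g .
\end{align*}
The required velocity is $(\p_t\Psi_t)\circ\Psi_t^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

{\it Step 1. The velocity.} On $[T/2,T]$, we use the velocity~\eqref{1.5} that transports $\rho_0$ to $\rho_1$, and we set $\Theta=0$. Let $\Xi$ be the resulting diffeomorphism, so that $(\rho_1\circ\Xi)\det D\Xi=\rho_0$. With $s_i=\log\te_i-R\log\rho_i$, define
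\[
g=\rho_0\,(s_1\circ\Xi-s_0).
\]
The integral of $g$ is the difference of the two total entropies, so it is positive. On $[0,T/2]$, we use the velocity and the function $\Theta$ given by Lemma~\ref{L2} for this $g$. Then $\Psi_T=\Xi$, and~\eqref{2.2} holds on $[0,T]$. Set
\[
\Lambda(t,a)=\log\te_0-R\log J+\frac{\kappa}{\rho_0}\int_0^t\NN(\Theta)\dd t' .
\]
Let $\de>0$ be so small that $u$ and $\Theta$ vanish on $[0,\de]\cup[T-\de,T]$. Then $\Lambda=\log\te_0$ on $[0,\de]$, while on $[T-\de,T]$,
\[
\Lambda=\log\te_0-R\log\det D\Xi+s_1\circ\Xi-s_0=\log(\te_1\circ\Xi).
\]

{\it Step 2. The control $q$ and an approximate solution.} Take a smooth function $\chi:[0,T]\to[0,1]$ that vanishes near $0$ and $T$ and equals $1$ on $[\de,T-\de]$. For a constant $H>\max(\Lambda-\Theta)$, where the maximum is also taken over $p$, we define
\[
R\hat q=\chi^4(\Theta+H-\Lambda),\qquad\log\hat\vartheta=\Lambda+R\hat q .
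\]
The expression in parentheses is positive, so $(u,q)$ is a family of extended controls. We have $\log\hat\vartheta=\Theta+H$ on $[\de,T-\de]$, and
\[
\log\vartheta=(1-\chi^4)\log\te_i+\chi^4H
\]
with $i=0$ on $[0,\de]$ and $i=1$ on $[T-\de,T]$. In particular, $\vartheta(0)=\te_0$ and $\vartheta(T)=\te_1$. Moreover, $\p_\nu\vartheta=0$ at all times, since $\Psi_t$ is the identity near $\p\Omega$ whenever $\Theta(t)\ne0$.

By~\eqref{2.1} and the definition of $\Lambda$,
\[
\rho_0\hat{\mathcal E}=\kappa\NN(\Theta)-\kappa\NN(\log\hat\vartheta)-J\,\widehat{\Phi(\nabla u)}/\hat\vartheta .
\]
On $[\de,T-\de]$, the first two terms cancel, and the third is $O(e^{-H})$. On the two remaining intervals, only the second term is present. It equals $-\kappa\NN((1-\chi^4)\Lambda)$, which is bounded independently of $\de$, $\chi$, and $H$. Therefore
\begin{equation}\label{2.5}
\gamma(t):=\int_0^t\|\mathcal E\|_\infty\dd t'\le C(\de+e^{-H}),
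\end{equation}
where $C$ does not depend on $\de$, $H$, or $p$.

\smallskip
{\it Step 3. Comparison.} Let $\LL_qw=\LL w-R\rho wD_tq$. Then
\[
\LL_q(e^{\pm\gamma}\vartheta)=e^{\pm\gamma}\bigl(\Phi(\nabla u)+\rho\vartheta(\mathcal E\pm\|\mathcal E\|_\infty)\bigr).
\]
As $\Phi\ge0$ and $\gamma\ge0$, the functions $e^{\gamma}\vartheta$ and $e^{-\gamma}\vartheta$ are a supersolution and a subsolution of~\eqref{1.6}. The maximum principle gives
\[
e^{-\gamma(T)}\te_1\le\te(T)\le e^{\gamma(T)}\te_1 .
\]
In view of~\eqref{2.5}, it remains to take $\de$ small and $H$ large. \qed

\section{Controllability of the NSF system}\label{S3}

In this section we prove Theorem~A. Replacing $\te_1$ by $\te_1+\e/2$ in part~(b), we may assume in both parts that $S(X_1)>S(X_0)$. We first stop the gas by the motion~\eqref{1.4}. For small $\de$, this leads to a state whose entropy is still less than $S(X_1)$. From now on, we therefore assume that $u_0=0$, and we construct velocities that vanish near the initial time.

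\subsection{Approximate controllability}

We need to allow target densities of finite regularity.

\begin{proposition}\label{P3}
Let $P$ be a compact metric space, and let $p\mapsto(\rho^p,\te^p)$ be a continuous map from $P$ to $C^2\times C^\infty$. Assume that $\rho^p,\te^p>0$, $\p_\nu\te^p=0$, and that $(\rho^p,0,\te^p)$ has the same mass as $X_0$ and strictly larger entropy. Then, for any $T,\e>0$, there are processes issued from $X_0$, with velocities vanishing for $t$ near $0$ and $T$, such that
\[
\rho(T)=\rho^p,\qquad\|\te(T)-\te^p\|_2<\e,
\]
and the map $p\mapsto\te(T)$ is continuous from $P$ to $L^2$.
\end{proposition}

\begin{proof}
Let $\de>0$. Extend $\rho^p$ to $\R^d$ by a bounded linear operator, mollify it, and add a constant to restore the mass. This gives a family of smooth functions $\rho^p_\de$ with $\|\rho^p_\de-\rho^p\|_{C^1}\le\de$. For small $\de$, the triples $(\rho^p_\de,0,\te^p)$ are states with entropy larger than $S(X_0)$. By Theorem~\ref{T2} and Proposition~\ref{P1}, a family of smooth velocities on $[0,T-\de]$ leads to the density $\rho^p_\de$ and to a temperature that is $\de$-close to $\te^p$ in $L^2$.

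On $[T-\de,T]$, we transport $\rho^p_\de$ to $\rho^p$ by~\eqref{1.5}, with $|\dot\eta|\le2/\de$. Then $\rho$, $1/\rho$, $u$, and $\nabla u$ are bounded on this interval independently of $\de$ and $p$. By (P1), $\|\te(T)-\te^p\|_2\le C\de$. The continuity in $p$ follows from (P2).
\end{proof}

\begin{proof}[Proof of Theorem~A(b)]
On $[T-\de,T]$, we use the velocity $\zeta((T-t)/\de)u_1$. Fix $\de$ so small that the solution issued from $(\rho_1,\te_1)$ at time $T-\de$ has a final temperature within $\e/2$ of $\te_1$ in the uniform norm. By Proposition~\ref{P3}, we can arrive at time $T-\de$ with density $\rho_1$ and with a temperature arbitrarily close to $\te_1$ in $L^2$. By~\eqref{1.3}, the effect of this error on $\te(T)$ can be made less than $\e/2$ in the uniform norm.
\end{proof}

\subsection{Exact controllability}

We now prove Theorem~A(a). On a short final interval, we choose the velocity so that it removes the error in the temperature. This changes the density, and we compensate for the change in advance by modifying the target in Proposition~\ref{P3}. A fixed point argument closes the loop. A similar use of continuity in the target gives exact controllability of finite-dimensional projections in~\cite{AS05,Sh07}. It is convenient to shift the time interval to $[-T,0]$.

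\smallskip
{\it Step 1. A feedback law.} Let
\[
\bar\te(t)=\te_1+t\kappa\rho_1^{-1}\Delta\te_1 .
\]
By~\eqref{0.6}, $\p_\nu\bar\te=0$. Given numbers $t,c$ and functions $\rho,z$ on $\Ob$, consider the equation
\begin{equation}\label{3.1}
\rho\bigl(\gamma\bar\te+\p_t\bar\te+v\cdot\nabla\bar\te\bigr)+R\rho\bar\te\diver v-\kappa\Delta\bar\te+e^{-c}\bigl(\rho z-\Phi(\nabla v)\bigr)=0,
\end{equation}
where $v=\te_1^{-1/R}\BB h$. The unknowns are a number $\gamma$ and a function $h$ with zero mean. For any non-integer $\alpha>0$, the left-hand side is a smooth $C^\alpha$-valued function of $t,c,\gamma\in\R$ and $\rho,z,h\in C^\alpha$. It vanishes when $(t,c,\rho,z)=(0,0,\rho_1,0)$ and $(h,\gamma)=0$. Its derivative in $(h,\gamma)$ at this point is
\[
(h,\gamma)\mapsto\rho_1\te_1\bigl(\gamma+R\te_1^{-1/R}h\bigr),
\]
which is an isomorphism onto $C^\alpha$.

We apply the implicit function theorem with $\alpha=1/4$ and with $\alpha=5/2$. By local uniqueness, the two implicit functions agree on a small neighbourhood in the stronger topology. Hence there is $r\in(0,1)$ such that, on the set
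\begin{equation}\label{3.2}
|t|\le r,\quad|c|\le r,\quad\|\rho-\rho_1\|_{C^{5/2}}\le r,\quad\|z\|_{C^{5/2}}\le r,
\end{equation}
equation~\eqref{3.1} has a solution $v=V(t,c,\rho,z)$, $\gamma=U(t,c,\rho,z)$ with the following properties:
\begin{itemize}
\item $V=0$ on $\p\Omega$, $V(0,0,\rho_1,0)=0$, and $\|V\|_{C^{7/2}}+|U|\le1$;
\item $(V,U)$ is the restriction of a continuously differentiable Lipschitz map from an open subset of $\R^2\times C^{1/4}\times C^{1/4}$ to $C^{5/4}\times\R$.
\end{itemize}
Decreasing $r$, we may also assume that, under~\eqref{3.2}, the functions $\rho$ and $\bar\te(t)$ are bounded below by a positive constant and $S(\rho,0,e^c\bar\te(t))>S(X_0)$.

\smallskip
{\it Step 2. A compact convex set.} Let $0<\tau\le\min\{r,T/2\}$ and $I_\tau=[-\tau,0]$. Suppose that $u\in C(I_\tau,C^3)$ vanishes on $\p\Omega$ and $\|u(t)\|_{C^{7/2}}\le1$. Its flow $Y_t$ from time $t$ to time $0$ satisfies $\|Y_t-\mathrm{id}\|_{C^{7/2}}\le C|t|$. The solution of~\eqref{0.1} with final value $\rho_1$ is $\tilde\rho(t)=(\rho_1\circ Y_t)\det DY_t$. Since $\rho_1$ is smooth, we can fix $\tau$ and $L$, independent of $u$, such that
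\begin{equation}\label{3.3}
\|\tilde\rho(t)-\rho_1\|_{C^{5/2}}\le r,\qquad\|\tilde\rho(t)-\tilde\rho(t')\|_{C^{3/2}}\le L|t-t'|,\qquad t,t'\in I_\tau.
\end{equation}
The second inequality follows from the first and~\eqref{0.1}.

Let $\KK$ be the set of triples $(\rho,c,z)$ such that $\rho(t,x)$ satisfies~\eqref{3.3}, the function $c:I_\tau\to\R$ is $1$-Lipschitz with $c(0)=0$, and $\|z\|_{\CC(I_\tau)}\le r$. This set is non-empty, convex, and compact in the uniform norm.

\smallskip
{\it Step 3. A map from $\KK$ to itself.} Let $\de\in(0,\tau/4)$. The set
\[
P=\Bigl\{(\rho,c):\|\rho-\rho_1\|_{C^{5/2}}\le r,\ \int_\Omega\rho\dd x=M,\ |c|\le r\Bigr\}
\]
is compact in $C^2\times\R$. We apply Proposition~\ref{P3} on $[-T,-\tau]$ to the targets $(\rho,e^c\bar\te(-\tau))$, $(\rho,c)\in P$, with accuracy $\de$. Let $\te^*(\rho,c)$ be the temperature reached at time $-\tau$. Set $t_\de=-\tau+\de$ and choose smooth functions $\chi_0,\chi:I_\tau\to[0,1]$ such that
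\begin{align*}
\chi_0&=0\ \text{ near }-\tau,&\chi_0&=1\ \text{ on }[t_\de,0],\\
\chi&=1\ \text{ on }[-\tau,-\tau/2],&\chi&=0\ \text{ on }[-\tau/4,0],
\end{align*}
with $\chi$ independent of $\de$.

Given $(\rho,c,z)\in\KK$, we define
\[
u(t)=\chi_0(t)V(t,c(t),\rho(t),z(t)),\qquad\tilde c(t)=\int_0^tU(t',c(t'),\rho(t'),z(t'))\dd t'.
\]
The field $u$ is bounded by $1$ in $C^{7/2}$ and is Lipschitz in time with values in $C^{5/4}$, so $u\in C(I_\tau,C^3)$. On $[t_\de,0]$, its Lipschitz constant is bounded independently of $\de$ and of the element of $\KK$. Let $\tilde\rho$ be as in Step~2, and let $\LL$ be the operator associated with $(\tilde\rho,u)$. We define $\te$ and $w$ by the Neumann problems
\begin{align*}
\LL\te&=\Phi(\nabla u)\ \text{ on }I_\tau,&\te(-\tau)&=\te^*(\tilde\rho(-\tau),\tilde c(-\tau)),\\
\LL w&=0\ \text{ on }[t_\de,0],&w(t_\de)&=\te(t_\de)-e^{\tilde c(t_\de)}\bar\te(t_\de).
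\end{align*}
Finally, we set $\tilde z=\dot\chi w$, extended by zero to $I_\tau$.

Property (P1) with $\te_*=e^{\tilde c(-\tau)}\bar\te(-\tau)$ gives $\|w(t_\de)\|_2\le C\de$. Using~\eqref{1.2} on $[t_\de,-3\tau/4]$ and~\eqref{1.3} on $[-3\tau/4,0]$, we obtain
\[
\|\tilde z\|_{\CC(I_\tau)}\le C\|w\|_{\CC([-\tau/2,0])}\le C\de,
\]
where $C$ depends neither on $\de$ nor on $(\rho,c,z)$. We fix $\de$ with $C\de\le r$. Then $(\rho,c,z)\mapsto(\tilde\rho,\tilde c,\tilde z)$ maps $\KK$ to itself.

This map is continuous. Indeed, by interpolation, convergence in $\KK$ implies convergence of $\rho$ and $z$ in $C(I_\tau,C^{1/4})$. Hence $u$, $\nabla u$, $\tilde c$, and $\tilde\rho$ converge uniformly, and $\tilde\rho(-\tau)$ converges in $C^2$ by~\eqref{3.3}. The continuity of $\te^*$ and (P2) show that $w$ converges in $C([t_\de,0],L^2)$. As $\tilde z$ is bounded in $\CC(I_\tau)$, it converges uniformly.

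\smallskip
{\it Step 4. Completion of the proof.} By the Schauder theorem, there is a fixed point $(\rho,c,z)\in\KK$. For this point, $c$ is continuously differentiable, and both $\p_t\rho=-\diver(\rho u)$ and $\p_tz$ belong to $C(I_\tau,C^{1/4})$. Hence $u\in C^1(I_\tau,C^{5/4})\cap C(I_\tau,C^3)$, so $u$ is admissible. It vanishes near $-\tau$, and therefore $(\rho,u,\te)$ continues the process on $[-T,-\tau]$ that corresponds to the parameter $(\rho(-\tau),c(-\tau))$.

On $[t_\de,0]$, we have $u=V$ and $\dot c=U$. Multiplying~\eqref{3.1} by $e^c$, we get
\[
\LL(e^c\bar\te)+\rho z=\Phi(\nabla u).
\]
On the other hand, $\LL(\chi w)=\rho\dot\chi w=\rho z$. Thus $e^c\bar\te+\chi w$ solves the Neumann problem for~\eqref{1.1}. It coincides with $\te$ at time $t_\de$, so
\[
\te=e^c\bar\te+\chi w\quad\text{on }[t_\de,0].
\]
Since $c$, $\chi$, and $z$ vanish at $t=0$, we conclude that $\te(0)=\te_1$, $\rho(0)=\rho_1$, and $u(0)=V(0,0,\rho_1,0)=0$. \qed

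\section{Entropy of non-equilibrium states}\label{S4}

\subsection{Proof of Theorem B}

If $S(X)<S(Y)$, then $X\prec Y$ by Theorem~A(a). Conversely, suppose that a process leads from $X$ to $Y$ and that $S(Y)\le S(X)$. By~\eqref{0.7}, $\nabla\te\equiv0$ and $\Phi(\nabla u)\equiv0$. Since $u$ vanishes on $\p\Omega$,
\[
\int_\Omega\Phi(\nabla u)\dd x=\mu\|\nabla u\|_2^2+(\lambda+\mu)\|\diver u\|_2^2\ge\min\{\mu,\lambda+2\mu\}\|\nabla u\|_2^2,
\]
so $u\equiv0$. Equations \eqref{0.1} and~\eqref{0.3} now give $\p_t\rho=\p_t\te=0$, whence $X=Y$.

The entropy takes all real values on $\Gamma$. For $X\in\widehat\Gamma$ and $\e>0$, let $Z_\pm\in\Gamma$ be such that $S(Z_\pm)=S(X)\pm\e$. Then $Z_-\prec X\prec Z_+$, and hence
\[
S(X)-\e\le S_-(X)\le S(X)\le S_+(X)\le S(X)+\e .
\]
For the same reason, any monotone extension $\widehat S$ of $S|_\Gamma$ satisfies $|\widehat S(X)-S(X)|\le\e$. It remains to let $\e\to0$. \qed

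\subsection{Proof of Theorem C}

Let $\Pi=S(X(T))-S(X_0)$ and $\rho^*=\max\rho$. Note that $\rho^*\ge M/|\Omega|$. Fix a smooth function $G:\R\to\R$ such that $G'$ has compact support and $G(y)=y$ on the range of $\log\te_0$. Consider the variance
\begin{align*}
\mathcal V(t)&=\min_{y\in\R}\int_\Omega\rho\,(G(\log\te)-y)^2\dd x\\
&=\int_\Omega\rho\,G(\log\te)^2\dd x-\frac1M\Bigl(\int_\Omega\rho\,G(\log\te)\dd x\Bigr)^2 .
\end{align*}
Since $\te_0$ is not constant, $\mathcal V(0)>0$. The constants below do not depend on the process or on $T$.

Let $H(\te)$ be either $G(\log\te)$ or its square. By \eqref{0.1} and~\eqref{0.3},
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\rho H(\te)\dd x=\int_\Omega\Bigl(H'(\te)\bigl(\Phi(\nabla u)-R\rho\te\diver u\bigr)-\kappa H''(\te)|\nabla\te|^2\Bigr)\dd x .
\]
The function $H'$ has compact support in $(0,\infty)$. By~\eqref{0.5} and the positivity of the bulk viscosity, the integrand is bounded in absolute value by
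\[
C\bigl(\Phi/\te+\rho\,(\Phi/\te)^{1/2}+|\nabla\log\te|^2\bigr).
\]
We use~\eqref{0.7}, the Cauchy--Schwarz inequality, the bound $\int\rho^2\dd x\le M\rho^*$, and the boundedness of $G$. This gives
\begin{equation}\label{4.1}
|\mathcal V(t)-\mathcal V(0)|\le C\bigl(\Pi+(\rho^*\Pi)^{1/2}\bigr),\qquad0\le t\le\min\{T,1\}.
\end{equation}
There is a time $t$ in this interval at which $\kappa\|\nabla\log\te\|_2^2\le\Pi$. Indeed, if $T\le1$, we take $t=T$, and otherwise we use~\eqref{0.7}. At this time, the Poincar\'e inequality gives $\mathcal V(t)\le C\rho^*\Pi$. Combining this with~\eqref{4.1}, we obtain
\[
\mathcal V(0)\le C\bigl(\rho^*\Pi+(\rho^*\Pi)^{1/2}\bigr),
\]
which implies a positive lower bound for $\rho^*\Pi$. \qed

\section{Proof of Proposition \ref{P1}}\label{S5}

We begin by showing that the temperature depends continuously on the coefficients of its equation in the weak topology.

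\begin{lemma}\label{L5}
Let $(\rho_0,0,\te_0)$ be a state. Let $u_n$ be smooth admissible velocities, let $\rho_n$ be the corresponding densities issued from $\rho_0$, and let $\alpha_n,\Phi_n$ be smooth functions on $[0,T]\times\Ob$. Let $\te_n$ be the solution of
\begin{equation}\label{5.1}
\rho_n(\p_t\te_n+u_n\cdot\nabla\te_n)+\alpha_n\te_n=\kappa\Delta\te_n+\Phi_n,\quad\p_\nu\te_n=0,\quad\te_n(0)=\te_0 .
\end{equation}
Assume that $1/\rho_n$ is uniformly bounded, that $u_n\to u$ uniformly, and that $(\rho_n,\alpha_n,\Phi_n)\to(\rho,\alpha,\Phi_\infty)$ weakly-$*$ in $L^\infty$, all the limits being smooth. Then $\te_n$ converges in $C([0,T],L^2)$ to the solution of~\eqref{5.1} with the limit coefficients.
\end{lemma}

\begin{proof}
All the coefficients are bounded in $L^\infty$. Multiplying the equation by $\p_t\te_n$ and using the Young inequality, we find
\[
C^{-1}\|\p_t\te_n\|_2^2+\frac{\mathrm d}{\mathrm dt}\|\te_n\|_{H^1}^2\le C\bigl(\|\te_n\|_{H^1}^2+1\bigr).
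\]
Thus $\te_n$ is bounded in $H^1(0,T;L^2)\cap L^\infty(0,T;H^1)$, and so it is relatively compact in $C([0,T],L^2)$. By~\eqref{0.1}, for any smooth $\psi$ vanishing at $t=0$ and $t=T$,
\[
\int_0^T\!\!\int_\Omega\Bigl(-\rho_n\te_n(\p_t\psi+u_n\cdot\nabla\psi)+\alpha_n\te_n\psi+\kappa\nabla\te_n\cdot\nabla\psi-\Phi_n\psi\Bigr)\dd x\dd t=0 .
\]
Along a subsequence on which $\te_n$ converges, each product contains at most one factor that converges only weakly. We can therefore pass to the limit in this identity, and also in~\eqref{0.1}. Any limit point of $\te_n$ is thus a weak solution of the limit problem in the above class. Such a solution is unique by the energy estimate.
\end{proof}

The proof of the proposition consists of three successive approximations, each justified by Lemma~\ref{L5}. In each of them, the hypotheses of the lemma remain valid if the parameter varies along a convergent sequence in $P$. Since $P$ is compact and the limit temperature is continuous in $p$, again by the lemma, the convergence is uniform in $p$. We write $Q(t,a)=q(t,\Psi_t(a))$, where $\Psi_t$ is the flow of $u$, so that $\p_tQ=(D_tq)\circ\Psi_t$.

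\smallskip
{\it Step 1. Cut-off near the wall.} Let $\phi_n\in C_0^\infty(\Omega)$ be such that $0\le\phi_n\le1$ and $\phi_n\to1$ locally uniformly. Replacing $Q$ by $\phi_n^4Q$ multiplies $D_tq$ by $\phi_n^4\circ\Psi_t^{-1}$, which is bounded and tends to $1$ in $\Omega$. By Lemma~\ref{L5}, this changes $\te(T)$ arbitrarily little. We may thus assume that $Q$ has compact support in $(0,T)\times\Omega$. As $Q$ is the fourth power of a smooth function,
\begin{equation}\label{5.2}
|\p_tQ|^2\le CQ^{3/2}.
\end{equation}

{\it Step 2. The profile of the layers.} For $m\in(0,1/2)$, let $b\ge0$ be a smooth $1$-periodic function with $\lag b\rag=1$ whose support has measure at most $m$ in each period. For $r\ge0$, we define
\[
j(r,y)=\frac{e^{-rb(y)}}{\lag e^{-rb}\rag},\qquad\beta(r)=\lag bj\rag,\qquad\mathcal I(r)=\lag b^2j\rag-\beta(r)^2\ge0 .
\]
Then $j>0$, $j(0,\cdot)=1$, $\lag j\rag=1$, and $\p_r\log j=\beta-b$. Consequently,
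\begin{equation}\label{5.3}
\lag\p_r\log j\rag=\beta-1,\qquad\lag j\,\p_r\log j\rag=0,\qquad\lag j\,(\p_r\log j)^2\rag=\mathcal I .
\end{equation}
We have $\lag e^{-rb}\rag\ge1-m\ge1/2$, and $z^{3/2}e^{-z}\le1$ for $z\ge0$. Hence
\[
r^{3/2}(\beta^2+\mathcal I)\le2\lag b^{1/2}(rb)^{3/2}e^{-rb}\rag\le2\lag b^{1/2}\rag\le2m^{1/2},
\]
where the last step is the Cauchy--Schwarz inequality. Together with~\eqref{5.2}, this gives the key estimate
\begin{equation}\label{5.4}
\bigl(\beta(q)^2+\mathcal I(q)\bigr)(D_tq)^2\le Cm^{1/2},
\end{equation}
with $C$ independent of $m$.

Define a matrix field $N(t,x)$ by $N(t,\Psi_t(a))=F(e_1\otimes e_1)F^{-1}$. It does not depend on $m$, and $\tr N=1$. Consider the equation
\begin{equation}\label{5.5}
\LL\te=\Phi(\nabla u)+R\rho\te\,(1-\beta(q))D_tq+\mathcal I(q)(D_tq)^2\Phi(N)
\end{equation}
with the Neumann condition and the initial value $\te_0$. By~\eqref{5.4} and Lemma~\ref{L5}, its solution converges to that of~\eqref{1.6} as $m\to0$. We now fix $m$, and it remains to approximate the solution of~\eqref{5.5}. The constants below may depend on $m$.

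\smallskip
{\it Step 3. An oscillating flow.} The function $W(r,y)=\int_0^y(j(r,y')-1)\dd y'$ is smooth, $1$-periodic in $y$, and zero for $r=0$. For $n\ge1$, set
\[
Y_t(a)=a+n^{-1}W(Q(t,a),na_1)\,e_1,\qquad\Psi^n_t=\Psi_t\circ Y_t .
\]
In the following formulas, $j$ and $\ell:=\p_tQ\,\p_r\log j$ are evaluated at $r=Q(t,a)$, $y=na_1$, and the remainders are uniform in $t$, $a$, and $p$. We have $Y_t(a)-a=O(n^{-1})$, $\p_tY_t=O(n^{-1})$, and
\[
DY_t=I+(j-1)\,e_1\otimes e_1+O(n^{-1}),\qquad\p_tDY_t=j\ell\,e_1\otimes e_1+O(n^{-1}).
\]
The map $Y_t$ modifies only the first coordinate and is the identity outside a compact subset of $\Omega$. Since $j$ is bounded below, $Y_t$ is a diffeomorphism of $\Ob$ for large $n$.

Let $v_n=(\p_t\Psi^n_t)\circ(\Psi^n_t)^{-1}$, and let $\rho_n$ be the corresponding density. For each large $n$, this is a family of smooth admissible velocities. For $t$ near $0$ and $T$, we have $\Psi^n_t=\Psi_t$. Thus $v_n$ vanishes for these $t$, and $\rho_n(T)=\rho(T)$. Moreover, $v_n=u+O(n^{-1})$. The identities
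\[
D\Psi^n_t=F(t,Y_t)DY_t,\qquad(\nabla v_n)\circ\Psi^n_t=(\p_tD\Psi^n_t)(D\Psi^n_t)^{-1}
\]
yield
\begin{equation}\label{5.6}
\begin{aligned}
\det D\Psi^n_t&=Jj+O(n^{-1}),\\
(\nabla v_n)\circ\Psi^n_t&=(\nabla u)\circ\Psi_t+\ell\,N\circ\Psi_t+O(n^{-1}).
\end{aligned}
\end{equation}
In particular, $\rho_n$, $1/\rho_n$, and $\nabla v_n$ are bounded uniformly in $n$.

\smallskip
{\it Step 4. Weak limits.} Let $\psi$ be a continuous function on $[0,T]\times\Ob$. We make the change of variables $x=\Psi^n_t(a)$, under which $\rho_n\dd x=\rho_0\dd a$. Recall that, for a continuous function $h(t,a,y)$ that is $1$-periodic in $y$, the integral of $h(t,a,na_1)$ converges to that of $\lag h\rag$. With hats denoting composition with $\Psi_t$, it follows from~\eqref{5.6} that
\begin{align*}
\iint\rho_n\psi\dd x\dd t&\to\iint\rho_0\hat\psi\dd a\dd t,\\
\iint\rho_n(\diver v_n)\psi\dd x\dd t&\to\iint\rho_0\bigl(\widehat{\diver u}+\lag\ell\rag\bigr)\hat\psi\dd a\dd t,\\
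\iint\Phi(\nabla v_n)\psi\dd x\dd t&\to\iint J\bigl\lag j\,\Phi(\widehat{\nabla u}+\ell\hat N)\bigr\rag\hat\psi\dd a\dd t .
\end{align*}
We expand the quadratic form $\Phi$ and use~\eqref{5.3}; the cross term has zero mean. Returning to the variable $x$, we obtain the weak-$*$ limits
\begin{align*}
\rho_n&\to\rho,\\
\rho_n\diver v_n&\to\rho\diver u-\rho\,(1-\beta(q))D_tq,\\
\Phi(\nabla v_n)&\to\Phi(\nabla u)+\mathcal I(q)(D_tq)^2\Phi(N).
\end{align*}
Lemma~\ref{L5}, with $u_n=v_n$, $\alpha_n=R\rho_n\diver v_n$, and $\Phi_n=\Phi(\nabla v_n)$, shows that the temperatures $\te^{v_n}$ converge in $C([0,T],L^2)$ to the solution of~\eqref{5.5}. The proposition follows by taking $v=v_n$ with $n$ large. \qed

\end{document}
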